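\documentclass[10pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}

\theoremstyle{plain}
\newtheorem*{mta}{Main Theorem A}
\newtheorem*{mtb}{Main Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
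\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{AI}{Assumption I}
\newtheorem*{AII}{Assumption II}
\numberwithin{equation}{section}

\title{On the finite-dimensional filtering of elliptic diffusions: nonexistence for bounded sensors and an obstruction for sensors of linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when a conditional expectation of an elliptic diffusion, observed in additive white noise, can be computed by a finite-dimensional recursive filter. For bounded sensors, and hence on every closed manifold, we prove that this happens only if the conditional expectation is deterministic. For sensors of linear growth, a class containing the Kalman--Bucy and Bene\v s models, we prove that the estimated quantity must be insensitive to the nonlinear part of the sensor. The proofs treat the Zakai equation as a bilinear heat equation and rest on the saturation method.
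\end{abstract}

\section{Introduction}

This paper concerns the following Nonlinear Filtering problem on a connected, complete Riemannian manifold $M$:
\begin{equation}\label{NF}\tag{NF}
\begin{cases}
(X_t)_{t\in[0,T]}\ \text{is a non-exploding diffusion on $M$ with generator } L=\frac12\Delta+b\cdot\nabla,\\[1mm]
Y_t=\int_0^t h(X_s)\,ds+\beta_t.
\end{cases}
\end{equation}
Here $b$ is a smooth vector field, $h=(h_1,\dots,h_m):M\to\R^m$ is the \emph{sensor}, and $\beta$ is a standard Brownian motion independent of $X$. The law of $X_0$ is fixed. A \emph{statistic} is a real measurable functional $\Phi$ of the path $X$, the basic example being $\Phi=\phi(X_T)$. The problem is to compute $\E[\Phi\,|\,\cY]$, where $\cY=\sigma(Y_t:t\le T)$, while the observation is being received.

\smallskip

Along a smooth observation path, with $u=\dot Y$, the unnormalised conditional law of $X_t$ solves the Zakai equation
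\begin{equation}\label{Z}
\p_t\rho=\Big(L^*-\tfrac12|h|^2+\langle u(t),h\rangle\Big)\rho .
\end{equation}
This is a heat equation with bilinear control $u$, and its state is infinite-dimensional. In practice one would like to store and update only finitely many numbers.

\begin{definition}\label{def:filter}
A \emph{finite-dimensional filter} for $\Phi$ consists of a finite-dimensional manifold $N$, a point $z_0\in N$, smooth time-dependent vector fields $A_0,\dots,A_m$ and a continuous function $\gamma:N\to\R$, such that the solution of
$$dZ_t=A_0(t,Z_t)\,dt+\sum_{j=1}^mA_j(t,Z_t)\circ dY^j_t,\qquad Z_0=z_0,$$
exists on $[0,T]$ and satisfies $\E[\Phi\,|\,\cY]=\gamma(Z_T)$ almost surely.
\end{definition}

The filters of Kalman--Bucy \cite{KB} and Bene\v s \cite{Benes} are of this kind. Deciding which other problems and statistics admit one is the question behind the programme started around 1980 by Brockett, Clark and Mitter \cite{Brockett,Mitter}; see \cite[Section 9.3]{CC} for a recent account. We answer it completely for bounded smooth sensors.

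\subsection{Nonexistence for bounded sensors}

We write $C_b^\infty(M)$ for the smooth functions that are bounded together with all their covariant derivatives. A random variable $\Xi$ is \emph{sub-Gaussian} if $\E e^{\e\Xi^2}<\infty$ for some $\e>0$.

\begin{AI}
The functions $h_j$ belong to $C_b^\infty(M)$, and $\Phi$ and $\sup_{t\le T}|b(X_t)|$ are sub-Gaussian.
\end{AI}

On a closed manifold, Assumption I holds for every smooth sensor, drift and metric, every initial law and every bounded statistic. On $\R^n$, consider
\begin{equation}\label{sde}
dX_t=a(X_t)\,dt+\sigma(X_t)\,dB_t,
\end{equation}
with $\sigma\in C_b^\infty$, $\sigma\sigma^{\top}$ uniformly positive, $a$ smooth and of at most linear growth, and $|X_0|$ sub-Gaussian. Then $\sup_t|X_t|$ is sub-Gaussian by Gr\"onwall's lemma. With the metric $(\sigma\sigma^\top)^{-1}$, Assumption I holds for all $h\in C_b^\infty$ and all $\Phi=\phi(X_T)$ with $\phi$ of at most linear growth. In particular, the conditional mean is covered.

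\begin{mta}
Under Assumption I, the following properties are equivalent.
\begin{itemize}
\item[(i)] The statistic $\Phi$ admits a finite-dimensional filter.
\item[(ii)] $\E[\Phi\,|\,\cY]=\E[\Phi]$ almost surely.
\item[(iii)] $\E[\Phi\,|\,h(X_t),\,t\le T]=\E[\Phi]$ almost surely.
\end{itemize}
In particular, if $h$ is injective, only the almost surely constant statistics admit a finite-dimensional filter.
\end{mta}

Thus every estimate that actually uses the observation needs an infinite-dimensional memory. This applies to phase tracking on the circle, with $h=(\cos,\sin)$, to attitude estimation on $SO(3)$, and to the conditional mean of a scalar diffusion seen through a saturating sensor such as $\tanh$.

\smallskip

The closest result on individual statistics is the theorem of Hazewinkel, Marcus and Sussmann \cite{HMS} on one model, the cubic sensor. The general nonexistence results \cite{CM,OP} concern the whole conditional law, under Lie-algebraic or genericity hypotheses. On closed manifolds, Kang, Salmon and Yau \cite{KSY} proved that the estimation algebra is infinite-dimensional when $h$ is not constant. That property does not by itself exclude a filter for a given statistic, as the examples of \cite{MW} show. Main Theorem A goes beyond these works in the following respects.
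\begin{itemize}
\item It is a necessary and sufficient condition for one statistic, one initial law and one time horizon.
\item It holds in every dimension, with no genericity, analyticity or bracket condition.
\item It allows functionals of the whole path, so it covers smoothing as well as filtering.
\item It excludes every continuous finite-dimensional memory, whether or not it is given by a differential equation (Remark \ref{rem:memory}).
\end{itemize}

\subsection{An obstruction for sensors of linear growth}

Our second result is set in a class that does contain finite-dimensional filters.

\begin{AII}
The functions $h_j$ are smooth, with bounded covariant derivatives of every order $k\ge1$. The variables $\Phi$, $\sup_{t\le T}|h(X_t)|$ and $\sup_{t\le T}|b(X_t)|$ are sub-Gaussian.
\end{AII}

Let $\Gamma(f,g)=\nabla f\cdot\nabla g$ and $\Gamma(f)=|\nabla f|^2$. We define the saturation spaces
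$$\cH_0=\spn\{1,h_1,\dots,h_m\},\qquad \cH_{j+1}=\cH_j+\spn\{\Gamma(f):f\in\cH_j\},\qquad \cH_\infty=\bigcup_{j\geq0}\cH_j .$$
Let $\cH_b\subset C_b^\infty(M)$ be the space of bounded elements of $\cH_\infty$. By polarisation, it contains $\Gamma(f,g)$ for all $f,g\in\cH_\infty$. We set
$$\cB=\sigma\big(f(X_t):\ f\in\cH_b,\ t\le T\big).$$
For an affine sensor on Euclidean space, $\cB$ is trivial. In general it records the nonlinear features of the sensor along the signal.

\begin{mtb}
Under Assumption II, suppose that $\Phi$ admits a finite-dimensional filter. Then the following hold.
\begin{itemize}
\item[(i)] $\E[\Phi\,|\,\cY\vee\cB]=\E[\Phi\,|\,\cY]$ almost surely.
\item[(ii)] If $\Phi$ is $\cB$-measurable, it is almost surely constant.
\item[(iii)] If the variables $h(X_t)$ are $\cB$-measurable, then $\E[\Phi\,|\,\cB]=\E[\Phi]$ almost surely.
\end{itemize}
\end{mtb}

For instance, take $h(x)=x+\e\arctan x$ with $\e>0$, and unit diffusion on $\R$. Then no nonconstant sub-Gaussian statistic has a finite-dimensional filter, whatever the drift in \eqref{sde} (Example \ref{ex}). We do not treat sensors with unbounded gradient, such as the cubic one, nor degenerate signals. For unbounded sensors we do not claim that (i) is sufficient.

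\smallskip

Saturation shows that a filter must also be able to process the multiplications by $e^f$, $f\in\cH_\infty$. Two difficulties remain after this step.
\begin{itemize}
\item The multiplications that do not affect the estimate form a subspace of finite codimension, but it may depend on the past observation. We show that it does not, since otherwise a third cumulant would grow too fast.
\item We have no density assumption on $\cH_\infty$, and its structure is unknown. We replace density by a geometric property of its ideals of finite codimension, which comes from the completeness of $M$.
\end{itemize}

\subsection*{Some references}

Our main tool comes from the work of Duca, Pozzoli and Urbani \cite{DPU} on the bilinear heat equation. They conjugate the heat flow over a time $\de$ by $e^{\pm\de^{-1/2}f}$, obtain a multiplication by the exponential of $|\nabla f|^2$ as $\de\to0$, and iterate. Their method follows that of Duca and Nersesyan \cite{DN} for the Schr\"odinger equation, which goes back to Agrachev and Sarychev \cite{AS}. Proposition \ref{prop:limit} is a path-space form of this limit. We use it to preserve a rank, whereas these works use it to reach a target.

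\smallskip

In filtering, the iteration of $f\mapsto|\nabla f|^2$ already appears as a Lie bracket in Ocone's work on estimation algebras \cite{Ocone}. The classification of these algebras has a large literature, see \cite{Yau} and its references, and we use none of its results. The rank of Section \ref{sec:rank} is modelled on the one in Jakubczyk's realisation theory \cite{Jak}. The second step of Proposition \ref{prop:geom} is a fibrewise version of the infinite-dimensionality phenomenon of \cite{KSY}. The pathwise form of the filter is due to Clark, see \cite{ClarkCrisan}.

\subsection*{Scheme of the work}

Section \ref{sec:prelim} introduces the pathwise filter and proves the limit of conjugated dynamics. Section \ref{sec:rank} defines the rank, shows that saturation preserves it, and deduces a finite-codimension property. Section \ref{sec:proofs} proves a general statement, Theorem \ref{thm:gen}, and derives Main Theorems A and B from it. Appendices \ref{appA} and \ref{appB} contain two proofs of a standard nature.

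\section{Preliminaries}\label{sec:prelim}

Assumption II, which is implied by Assumption I, is in force from now on. We realise $X$ as the strong solution of an equation driven by a finite-dimensional Brownian motion, and we denote by $(\mathcal F_t)$ the filtration generated by this Brownian motion and $X_0$. By It\^o's representation theorem, square-integrable $(\mathcal F_t)$-martingales are continuous in $L^2$.

Since $L$ is elliptic and $M$ is connected, the support theorem \cite{SV} gives the following property:
\begin{equation}\label{support}
\text{if $0<t_1\leq t_2\le T$, the law of $X|_{[t_1,t_2]}$ charges every nonempty open subset of $C([t_1,t_2],M)$.}
\end{equation}

\subsection{The pathwise filter}

Let $\cE$ be the vector space of sub-Gaussian statistics. Let $\Q$ be the probability whose density with respect to $\PP$ is proportional to $\exp(-\frac12\int_0^T|h(X_s)|^2ds)$. For $W\in\cE$, we set
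$$\langle\Xi\rangle_W=\frac{\E_\Q[\Xi\, e^W]}{\E_\Q[e^W]},\qquad F(W)=\langle\Phi\rangle_W .$$
On a finite-dimensional subspace of $\cE$, the numerator and the denominator of $F$ extend to entire functions. Hence $F$ is real-analytic there, and its directional derivatives are
\begin{equation}\label{deriv}
\p_VF(W)=\big\langle(\Phi-F(W))\,V\big\rangle_W,\qquad \p_V^2F(W)=\big\langle(\Phi-F(W))(V-\langle V\rangle_W)^2\big\rangle_W .
\end{equation}
For $u\in L^2((0,T),\R^m)$, we put $W_u=\int_0^T\langle u(s),h(X_s)\rangle\,ds\in\cE$.

\begin{proposition}\label{prop:robust}
The law of $(X,Y)$ is equivalent to the product of the law of $X$ and the Wiener measure. For every $\Psi\in\cE$, there is a function $\pi^\Psi$ of the observation path, continuous for the uniform norm, such that
$$\E[\Psi\,|\,\cY]=\pi^\Psi(Y)\quad\text{a.s.},\qquad\quad \pi^\Psi\Big(\int_0^\cdot u\Big)=\langle\Psi\rangle_{W_u}\quad\text{for all } u\in L^2 .$$
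\end{proposition}

A proof is recalled in Appendix \ref{appA}. We shall also need a growth estimate.

\begin{lemma}\label{lem:growth}
Let $W,\Xi,V\in\cE$ with $V$ bounded, and let $p\ge1$. Then $\langle|\Xi|^p\rangle_{W+\lambda V}=O(|\lambda|^{p/2})$ as $|\lambda|\to\infty$.
\end{lemma}

\begin{proof}
For small $\e>0$, the Cauchy--Schwarz inequality gives $C:=\langle e^{\e\Xi^2}\rangle_W<\infty$. Hence $\langle e^{\e\Xi^2}\rangle_{W+\lambda V}\le Ce^{2|\lambda|\|V\|_\infty}$. Under $\langle\cdot\rangle_{W+\lambda V}$, the event $\{\e\Xi^2>2|\lambda|\|V\|_\infty+x\}$ therefore has probability at most $Ce^{-x}$. Integrating this tail bound gives the claim.
\end{proof}

\subsection{Small-time limit of conjugated dynamics}

We write $[f]_I=f(X_{t_2})-f(X_{t_1})$ for $I=[t_1,t_2]$. Weighting the paths by $e^{\de^{-1/2}[f]_I}$, with $|I|=\de$, amounts to conjugating the flow of \eqref{Z} on $I$ by $e^{\pm\de^{-1/2}f}$. The next statement corresponds to \cite[Proposition 2.3]{DPU}.

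\begin{proposition}\label{prop:limit}
Let $f\in\cH_\infty$ and $t\in[0,T]$. Let $I_\de\subset[0,T]$ be intervals of length $\de$ having $t$ as an endpoint. For every $\zeta\in\C$, as $\de\to0^+$,
$$\exp\big(\zeta\de^{-1/2}[f]_{I_\de}\big)\rightharpoonup\exp\Big(\frac{\zeta^2}{2}\Gamma(f)(X_t)\Big)\qquad\text{and}\qquad \de^{-1/2}[f]_{I_\de}\rightharpoonup0\qquad\text{weakly in }L^2(\PP).$$
Moreover, the exponentials are bounded in $L^2$, locally uniformly in $\zeta$.
\end{proposition}

\begin{proof}
{\bf Decomposition.} Write $I_\de=[t_1,t_2]$. By It\^o's formula, $\de^{-1/2}[f]_{I_\de}=m_\de+r_\de$, where
$$r_\de=\de^{-1/2}\int_{I_\de}Lf(X_s)\,ds,\qquad |r_\de|\le C\de^{1/2}\Big(1+\sup_s|b(X_s)|\Big),$$
and $m_\de$ is the increment on $I_\de$ of a continuous martingale. Its bracket is $q_\de=\de^{-1}\int_{I_\de}\Gamma(f)(X_s)\,ds\le\|\Gamma(f)\|_\infty$. Thus the exponential equals $D_\de R_\de$, with
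$$D_\de=e^{\zeta m_\de-\zeta^2q_\de/2},\qquad R_\de=e^{\zeta^2q_\de/2+\zeta r_\de}.$$
Both factors are bounded in $L^4$, locally uniformly in $\zeta$. By dominated convergence, $R_\de\to e^{\zeta^2\Gamma(f)(X_t)/2}$ in $L^4$ and $r_\de\to0$ in $L^2$.

\smallskip
\noindent{\bf Conclusion.} The variable $D_\de-1$ is $\mathcal F_{t_2}$-measurable and has zero mean given $\mathcal F_{t_1}$. For $\Xi\in L^2$ and $\Xi_s=\E[\Xi\,|\,\mathcal F_s]$, we get
$$\big|\E[\Xi(D_\de-1)]\big|=\big|\E[(\Xi_{t_2}-\Xi_{t_1})(D_\de-1)]\big|\le C\|\Xi_{t_2}-\Xi_{t_1}\|_{L^2}\to0 .$$
So $D_\de\rightharpoonup1$. The same argument gives $m_\de\rightharpoonup0$, and both limits follow.
\end{proof}

\section{The rank of a filter and saturation}\label{sec:rank}

\subsection{Saturation preserves the rank}

\begin{definition}
Let $\cP,\cV$ be subspaces of $\cE$. We denote by $\rk(\cP,\cV)$ the supremum of the integers $k\geq0$ for which there are $P,P_1,\dots,P_k\in\cP$ and $V_1,\dots,V_k\in\cV$ with
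\begin{equation}\label{det}
\det\big(\p_{P_i}F(P+V_j)\big)_{1\le i,j\le k}\ne0 .
\end{equation}
For an interval $I\subset[0,T]$, let $\cU(I)=\{W_u:u=0\text{ outside }I\}$. The \emph{rank at time} $t\in(0,T)$ is
$$r(t)=\rk\big(\cU([0,t]),\,\cU([t,T])\big).$$
\end{definition}

The rank counts the independent features of the past observation that affect the final estimate.

\begin{proposition}\label{prop:rank}
Let $t\in(0,T)$ and let $N$ be a finite-dimensional manifold. We have $r(t)\le\dim N$ in each of the following cases.
\begin{itemize}
\item[(i)] There is a continuous map $\mathcal Z:L^2((0,t),\R^m)\to N$ such that $F(W_u)$ depends on $u$ only through $\mathcal Z(u|_{(0,t)})$ and $u|_{(t,T)}$.
\item[(ii)] The statistic $\Phi$ admits a finite-dimensional filter with state space $N$.
\end{itemize}
\end{proposition}

The proof is given in Appendix \ref{appB}. We now enlarge the past and the future by setting
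$$\cS(I)=\cU(I)+\spn\{f(X_s):f\in\cH_\infty,\ s\in I\},\qquad \cS=\cS([0,T]).$$

\begin{proposition}\label{prop:sat}
For every $t\in(0,T)$, we have $\rk\big(\cS([0,t]),\cS([t,T])\big)=r(t)$.
\end{proposition}

\begin{proof}
Let us say that $Q\in\cE$ is \emph{attainable} from a subspace if this subspace contains a sequence $(Q_n)$ with the following property: for some $p\in\{1,2\}$ and all $\zeta\in\C$,
$$e^{\zeta Q_n}\rightharpoonup e^{\zeta^pQ}\quad\text{weakly in }L^2,$$
with bounds locally uniform in $\zeta$. Let $\cP'\subset\cE$ be finite-dimensional and let $V\in\cE$. Then
\begin{equation}\label{C1}
F(P+V+\zeta Q_n)\to F(P+V+\zeta^pQ)
\end{equation}
together with all derivatives in $(P,\zeta)\in\cP'\times\R$. Indeed, the numerators and denominators are entire, locally bounded and pointwise convergent.

\smallskip
\noindent{\bf Enlarging the past.} Let $Q$ be attainable from $\cP$, and suppose $\rk(\cP+\R Q,\cV)\ge k$. There are a finite-dimensional $\cP'\subset\cP$ and $V_1,\dots,V_k\in\cV$ such that the analytic map
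$$\cP'\times\R\ni(P,\theta)\mapsto\big(F(P+V_j+\theta Q)\big)_{j\le k}\in\R^k$$
is a submersion at some point. It is then a submersion on a dense set, and so at a point with $\theta>0$. Near such a point we may use $\zeta=\theta^{1/p}$ as a coordinate. By \eqref{C1}, the map $(P,\zeta)\mapsto(F(P+V_j+\zeta Q_n))_j$ is a submersion at some point when $n$ is large. Hence $\rk(\cP,\cV)\ge k$.

\smallskip
\noindent{\bf Enlarging the future.} Let $Q$ be attainable from $\cV$, and suppose that \eqref{det} holds with $V_j=V_j'+\theta_jQ$ and $V'_j\in\cV$. By analyticity we may assume that all $\theta_j$ are positive. By \eqref{C1}, we may then replace $\theta_jQ$ by $\theta_j^{1/p}Q_n$ for large $n$. Hence $\rk(\cP,\cV+\R Q)=\rk(\cP,\cV)$.

\smallskip
\noindent{\bf Induction.} Let $I$ be $[0,t]$ or $[t,T]$, and let $s\in I$. Adding constants does not change $F$. The variable $h_j(X_s)$ is attainable from $\cU(I)$, with $p=1$, by averaging over short intervals. For $f\in\cH_j$, Proposition \ref{prop:limit} shows that $\frac12\Gamma(f)(X_s)$ is attainable, with $p=2$, from any space containing all $f(X_{s'})$, $s'\in I$. Since \eqref{det} involves finitely many elements, the claim follows by induction on $j$.
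\end{proof}

\subsection{An intermediate finiteness result}

A bounded $V\in\cS$ is called \emph{invisible} if $\p_VF=0$ on $\cS$. Equivalently, $F(W+\lambda V)=F(W)$ for all $W\in\cS$ and $\lambda\in\R$. We denote by $\cN$ the vector space of invisible variables, and we set
$$\cN_t=\{f\in\cH_b:\ f(X_t)\in\cN\}.$$

\begin{proposition}\label{prop:codim}
If $r(t)<\infty$, the codimension of $\cN_t$ in $\cH_b$ is at most $r(t)$.
\end{proposition}

\begin{proof}
In this proof we identify $f\in\cH_b$ with $f(X_t)$. This variable belongs to both $\cP=\cS([0,t])$ and $\cV=\cS([t,T])$. For $P\in\cP$, let
$$\cN_t(P)=\{f\in\cH_b:\ \p_fF(P+V)=0\ \text{ for all }V\in\cV\}.$$
By Proposition \ref{prop:sat}, its codimension is at most $r(t)$. Choose $P$ for which this codimension is maximal, equal to $k$. Choose $f_1,\dots,f_k\in\cH_b$ and $V_1,\dots,V_k\in\cV$ such that the matrix $(\p_{f_i}F(P+V_j))$ is invertible. It suffices to prove that $\cN_t(P)\subset\cN_t$.

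\smallskip
\noindent{\bf A moving invisible direction.} Fix $f\in\cN_t(P)$ and $E\in\cP$. For small $\e$, the matrix remains invertible at $P+\e E$. By maximality, $\cN_t(P+\e E)$ is then the common kernel of the $k$ functionals $g\mapsto\p_gF(P+\e E+V_j)$. Hence there is a unique $g_\e\in\spn\{f_i\}$ such that $f+g_\e\in\cN_t(P+\e E)$. It is analytic in $\e$, and $g_0=0$.

Since $f+g_\e\in\cV$, the function $F(P+\e E+\cdot)$ on $\cV$ is invariant under translation by all multiples of $f+g_\e$. Therefore
\begin{equation}\label{key}
F(P+V+\lambda f+\e E)=F(P+V-\lambda g_\e+\e E),\qquad V\in\cV,\ \lambda\in\R .
\end{equation}

\smallskip
\noindent{\bf The direction does not move.} Differentiate \eqref{key} twice at $\e=0$, and write $\dot g=\frac{d}{d\e}g_\e|_{\e=0}$. We obtain
$$\p_E^2F(P+V+\lambda f)=\lambda^2\,\p^2_{\dot g}F(P+V)+O(|\lambda|),\qquad|\lambda|\to\infty .$$
By \eqref{deriv}, H\"older's inequality and Lemma \ref{lem:growth}, the left-hand side is $O(|\lambda|^{3/2})$. Thus $\p_{\dot g}^2F(P+V)=0$ for all $V\in\cV$.

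As $\dot g\in\cV$, the function $\lambda\mapsto F(P+V+\lambda\dot g)$ is affine. It is $O(|\lambda|^{1/2})$ by Lemma \ref{lem:growth}, so it is constant. Hence $\dot g\in\cN_t(P)\cap\spn\{f_i\}=\{0\}$.

\smallskip
\noindent{\bf Conclusion.} The same argument applies with $(P+\e E,\,f+g_\e)$ in place of $(P,f)$. It shows that $\frac{d}{d\e}g_\e=0$ for all small $\e$, so $g_\e=0$. Therefore $\p_fF(P+\e E+V)=0$ for small $\e$, and for all $\e$ by analyticity. Since $E$ is arbitrary and $\cS=\cP+\cV$, we get $f\in\cN_t$.
\end{proof}

\section{Nonexistence of finite-dimensional filters}\label{sec:proofs}

Both main theorems follow from the next statement.

\begin{theorem}\label{thm:gen}
Let $J\subset(0,T)$ be an open interval such that $r(t)<\infty$ for every $t\in J$. Then $\cN_t=\cH_b$ for every $t\in J$.
\end{theorem}

\subsection{Invisible functions form an ideal}

\begin{proposition}\label{prop:ideal}
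Under the hypothesis of Theorem \ref{thm:gen}, there is a dense subset $O\subset J$ such that $\Gamma(\cN_t,\cH_b)\subset\cN_t$ for every $t\in O$.
\end{proposition}

\begin{proof}
{\bf Regular times.} The space $\cN_t$ is the common kernel of the functionals $\ell_{W,t}(f)=\p_{f(X_t)}F(W)$, $W\in\cS$. By \eqref{deriv}, $\ell_{W,t}(f)$ is continuous in $t$. So $k(t)=\codim\cN_t$ is lower semicontinuous, and it is finite on $J$ by Proposition \ref{prop:codim}. By Baire's theorem, every subinterval of $J$ contains an open interval on which $k$ is bounded. Near a point where $k$ is maximal on that interval, $k$ is constant. Hence the set $O$ of points near which $k$ is constant is dense in $J$.

\smallskip
\noindent{\bf Continuation in time.} Let $t\in O$, $f\in\cN_t$ and $I_\de=[t,t+\de]$. Choose $f_i\in\cH_b$ and $W_j\in\cS$, $i,j\le k(t)$, such that $(\ell_{W_j,t}(f_i))$ is invertible. For small $\de$, the space $\cN_{t+\de}$ is the common kernel of the $\ell_{W_j,t+\de}$. By \eqref{deriv} and the second limit of Proposition \ref{prop:limit},
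$$\ell_{W_j,t+\de}(f)=\big\langle(\Phi-F(W_j))\,[f]_{I_\de}\big\rangle_{W_j}=o(\de^{1/2}).$$
Solving a linear system, we find $f^\de\in\cN_{t+\de}$ with $\|f^\de-f\|_\infty=o(\de^{1/2})$. Consequently
$$U_\de:=\de^{-1/2}\big(f^\de(X_{t+\de})-f(X_t)\big)\in\cN,\qquad \big\|U_\de-\de^{-1/2}[f]_{I_\de}\big\|_\infty\to0 .$$

\smallskip
\noindent{\bf Conjugation.} For $g\in\cH_b$ and $W\in\cS$, we have $F(W+\de^{-1/2}[g]_{I_\de}+U_\de)=F(W+\de^{-1/2}[g]_{I_\de})$. Letting $\de\to0$, Proposition \ref{prop:limit} gives
$$F\big(W+\tfrac12\Gamma(g+f)(X_t)\big)=F\big(W+\tfrac12\Gamma(g)(X_t)\big).$$
Thus $F$ is invariant on $\cS$ under translation by $(\Gamma(f,g)+\frac12\Gamma(f))(X_t)$. Apply this to $\lambda g$ and to $0$, and take the difference. We find that $F$ is invariant under translation by $\lambda\Gamma(f,g)(X_t)$ for all $\lambda\in\R$, that is, $\Gamma(f,g)\in\cN_t$.
\end{proof}

Ideals of finite codimension have the following geometric property.

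\begin{proposition}\label{prop:geom}
Let $\cH\subset C_b^\infty(M)$ be a vector space that contains the constants and satisfies $\Gamma(\cH,\cH)\subset\cH$. Let $\cI\subset\cH$ be a subspace of finite codimension with $\Gamma(\cI,\cH)\subset\cI$. Then there are $k\ge0$ and $w_1,\dots,w_k\in\cI$, with Gram matrix $\mathsf G=(\Gamma(w_i,w_j))$, such that the open set $\Omega=\{\det\mathsf G>0\}$ is nonempty and every $f\in\cH$ satisfies
\begin{equation}\label{grad}
\nabla f=\sum_{i=1}^k\alpha_i\nabla w_i\quad\text{on }\Omega,\qquad\text{where}\quad\alpha_i=\sum_{j=1}^k(\mathsf G^{-1})_{ij}\,\Gamma(w_j,f).
\end{equation}
If $k=0$, this means that $\Omega=M$ and $\nabla f=0$.
\end{proposition}

\begin{proof}
{\bf Fibres of maximal rank.} Let $k$ be the maximum over $x\in M$ of $\dim\{\nabla v(x):v\in\cI\}$. Choose $w=(w_1,\dots,w_k)$ in $\cI$ with independent gradients at some point. Fix $x\in\Omega$, and let $\Sigma$ be the connected component of $x$ in the submanifold $\{y\in\Omega:w(y)=w(x)\}$.

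By maximality of $k$, the gradient of each $v\in\cI$ lies in $\spn\{\nabla w_i\}$ on $\Omega$, so $v$ is constant on $\Sigma$. This has three consequences:
\begin{itemize}
\item the space $\cH|_\Sigma$ of restrictions is finite-dimensional;
\item the coefficients $\alpha_i$ are constant on $\Sigma$;
\item $\det\mathsf G$ is a positive constant on $\Sigma$, so that $\Sigma$ is closed in $M$.
\end{itemize}

\noindent{\bf Gradient flow along a fibre.} On $\Sigma$, the field $\xi=\nabla f-\sum_i\alpha_i\nabla w_i$ is the orthogonal projection of $\nabla f$ onto $T\Sigma$. It is bounded, and $\Sigma$ is closed in a complete manifold. So its integral curve $c$ through $x$ is defined on $\R$.

For $g\in\cH$, we have $\xi g=\Gamma(f,g)-\sum_i\alpha_i\Gamma(w_i,g)$ on $\Sigma$. Since the $\alpha_i$ are constant, $\xi$ maps $\cH|_\Sigma$ into itself. Therefore $\tau\mapsto f(c(\tau))$ solves a linear differential equation with constant coefficients. Being bounded on $\R$, it is a trigonometric sum. It is also nondecreasing, because its derivative is $|\xi(c(\tau))|^2$. Hence it is constant, and $\xi(x)=0$.
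\end{proof}

\subsection{Conditioning on invisible events}

Let $\cG$ be the completed $\sigma$-field generated by $\cN$. For $W\in\cS$ and $V\in\cN$, the identity $F(W+V)=F(W)$ reads $\E_\Q[(\Phi-F(W))e^We^V]=0$. The bounded variables $e^V$ are closed under multiplication, include $1$, and generate $\cG$. By the monotone class theorem,
\begin{equation}\label{cond}
\E_\Q\big[(\Phi-F(W))\,e^W\,G\big]=0\qquad\text{for all $W\in\cS$ and all bounded $\cG$-measurable $G$.}
\end{equation}

\begin{lemma}\label{lem:expose}
Let $V\in\cS$ be bounded. Suppose that for every $\e>0$ there are $c\in\R$ and $A\in\cG$, with $\PP(A)>0$, such that $|V-c|\le\e$ on $A$. Then $V\in\cN$. In particular, $V\in\cN$ if $V$ coincides with a $\cG$-measurable variable on an event of $\cG$ of positive probability.
\end{lemma}

\begin{proof}
Fix $W\in\cS$ and let $\varphi(\lambda)=F(W+\lambda V)$. By \eqref{cond} with $G=\mathbf 1_A$, we have $\varphi=n/z$ on $\R$, where
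$$n(\lambda)=\E_\Q\big[\mathbf 1_A\,\Phi\, e^{W+\lambda(V-c)}\big],\qquad z(\lambda)=\E_\Q\big[\mathbf 1_A\,e^{W+\lambda(V-c)}\big].$$
These functions are entire and bounded by $C_\e e^{\e|\lambda|}$. Moreover, $\operatorname{Re}z>0$ in the strip $|\operatorname{Im}\lambda|<\pi/(2\e)$. Since $\e$ is arbitrary, $\varphi$ extends to an entire function, and $\varphi z=n$ on $\C$.

Denote by $\mathsf m_R$ the mean over the circle $|\lambda|=R$. Subharmonicity gives $\mathsf m_R(\log|z|)\ge\log z(0)$. Therefore
$$\mathsf m_R(\log^+|\varphi|)\le\mathsf m_R(\log^+|n|)+\mathsf m_R(\log^+|z|)-\log z(0)\le2\e R+C_\e' .$$
By Poisson's formula, $\max_{|\lambda|=R}\log^+|\varphi|\le3\,\mathsf m_{2R}(\log^+|\varphi|)$. Hence $\varphi$ has exponential type zero, and so does $\psi(\lambda)=(\varphi(\lambda)-\varphi(0))/\lambda$.

By Lemma \ref{lem:growth}, $\psi$ tends to $0$ at both ends of the real axis. The Phragm\'en--Lindel\"of principle shows that $\psi$ is bounded in the upper and lower half-planes. Thus $\psi=0$ by Liouville's theorem, and $V\in\cN$.

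For the last assertion, intersect the given event with $\{|V-c|\le\e\}$ for a suitable $c$.
\end{proof}

\subsection{Proof of Main Theorems A and B}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
{\bf (1) Squared gradients are invisible.} Let $t\in O$ and $f\in\cH_b$. By Propositions \ref{prop:codim} and \ref{prop:ideal}, we can apply Proposition \ref{prop:geom} to $\cH=\cH_b$ and $\cI=\cN_t$. The functions $\Gamma(w_i,w_j)$ and $\Gamma(w_i,f)$ belong to $\cN_t$. Hence $A=\{X_t\in\Omega\}$ belongs to $\cG$, and $\PP(A)>0$ by \eqref{support}. On $A$, formula \eqref{grad} gives
$$\Gamma(f)(X_t)=\sum_{i,j}\big((\mathsf G^{-1})_{ij}\,\Gamma(w_i,f)\,\Gamma(w_j,f)\big)(X_t),$$
and the right-hand side is $\cG$-measurable. By Lemma \ref{lem:expose}, $\Gamma(f)\in\cN_t$. Since $O$ is dense and $\ell_{W,t}(\Gamma(f))$ is continuous in $t$, we obtain
\begin{equation}\label{step1}
\Gamma(f)\in\cN_t\qquad\text{for all }f\in\cH_b,\ t\in J .
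\end{equation}

\smallskip
\noindent{\bf (2) Increments are invisible.} Fix $f\in\cH_b$ and $I=[t_1,t_2]\subset J$. Let $\cH$ be the smallest vector space that contains $1$ and $f$ and is stable under $\Gamma$. Let $\cI=\R+\spn\{\Gamma(g):g\in\cH\}$. Then $\cH=\R f+\cI$ and $\Gamma(\cH,\cH)\subset\cI$. By \eqref{step1}, $\cI\subset\cN_s$ for all $s\in J$.

Apply Proposition \ref{prop:geom} to this pair. The event
$$A=\{X_s\in\Omega\ \text{ for all }s\in I\}=\Big\{\min_{s\in I}\det\mathsf G(X_s)>0\Big\}$$
belongs to $\cG$, and has positive probability by \eqref{support}. On $\Omega$ we have $df=\sum_i\alpha_i\,dw_i$. The trapezoidal rule along a geodesic gives, for nearby points $x,x'$ of a compact subset of $\Omega$,
$$f(x')-f(x)=\sum_i\frac{\alpha_i(x)+\alpha_i(x')}{2}\big(w_i(x')-w_i(x)\big)+O\big(\operatorname{dist}(x,x')^3\big).$$
The paths of $X$ are H\"older continuous of order $2/5>1/3$. Summing over the dyadic partitions $(s_l)$ of $I$, we find that, almost surely on $A$,
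$$[f]_I=\lim\sum_{l,i}\frac{\alpha_i(X_{s_l})+\alpha_i(X_{s_{l+1}})}{2}\big(w_i(X_{s_{l+1}})-w_i(X_{s_l})\big).$$
The $\alpha_i$ are rational functions of elements of $\cI$, so the right-hand side is $\cG$-measurable on $A$. By Lemma \ref{lem:expose}, $[f]_I\in\cN$.

\smallskip
\noindent{\bf (3) Conclusion.} Let $t_2\in J$, and choose $t_1\in J$ with $t_1<t_2$. By step (2), for every $\e>0$ the event
$$A=\{f(X_{t_2})-f(X_{t_1})>\sup f-\inf f-\e\}$$
belongs to $\cG$. It has positive probability by \eqref{support}. On $A$, we have $|f(X_{t_2})-\sup f|\le\e$. Lemma \ref{lem:expose} yields $f\in\cN_{t_2}$.
\end{proof}

\begin{proof}[Proof of Main Theorem B]
By Proposition \ref{prop:rank}, Theorem \ref{thm:gen} applies with $J=(0,T)$. Since the paths are continuous, $\cB\subset\cG$. Let $G$ be bounded and $\cB$-measurable. By \eqref{cond},
$$\langle\Phi G\rangle_{W_u}=\langle\Phi\rangle_{W_u}\langle G\rangle_{W_u}\qquad\text{for all }u\in L^2 .$$
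By Proposition \ref{prop:robust} and density, $\pi^{\Phi G}=\pi^\Phi\pi^G$. This means that $\E[\Phi G\,|\,\cY]=\E[\Phi\,|\,\cY]\,\E[G\,|\,\cY]$. Hence $\Phi-\E[\Phi\,|\,\cY]$ is orthogonal to every product $GK$ with $K$ bounded and $\cY$-measurable, which proves (i).

The law of $(X,Y)$ is equivalent to a product measure. So a variable that is almost surely both a function of $X$ and a function of $Y$ is constant. If $\Phi$ is $\cB$-measurable, (i) gives $\Phi=\E[\Phi\,|\,\cY]$, and (ii) follows.

If the $h(X_t)$ are $\cB$-measurable, then $\cY\vee\cB=\sigma(\beta)\vee\cB$. Since $\beta$ is independent of $X$, (i) becomes $\E[\Phi\,|\,\cB]=\E[\Phi\,|\,\cY]$. This variable is therefore constant, which proves (iii).
\end{proof}

\begin{proof}[Proof of Main Theorem A]
Under Assumption I, we have $h_j\in\cH_b$. So (i) implies (iii), by Main Theorem B (iii) and the tower property. Since $\cY\subset\sigma(h(X_t):t\le T)\vee\sigma(\beta)$ and $\beta$ is independent of $X$, (iii) implies (ii). If (ii) holds, a constant function $\gamma$ gives a filter. Finally, if $h$ is injective, then $h(X)$ generates the same $\sigma$-field as $X$, and (iii) says that $\Phi$ is constant.
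\end{proof}

\begin{remark}\label{rem:memory}
The filter was used only to ensure that $r(t)<\infty$. By Proposition \ref{prop:rank} (i), both main theorems remain true if one only asks for a continuous summary $\mathcal Z$ of the past at each time $t$. Its dimension may be any finite number, depending on $t$.

The hypotheses of Main Theorem A cannot simply be dropped. The Kalman--Bucy filter has an unbounded sensor. For a constant random signal, which is not elliptic, $Z=Y$ is a filter for every statistic.
\end{remark}

\begin{example}\label{ex}
Consider \eqref{sde} with $\sigma$ equal to the identity.
\begin{itemize}
\item Let $n=1$ and $h(x)=x+\e\arctan x$, with $\e>0$. The function $\Gamma(h)=(h')^2$ determines $|x|$, and $\Gamma(h,\Gamma(h))=2(h')^2h''$ has the sign of $-x$. So $\cB=\sigma(X)$ and Main Theorem B (ii) applies to every sub-Gaussian statistic, in particular to $\Phi=X_T$. The same holds for $h(x)=\log(1+e^x)$, because $\Gamma(h)$ is injective.
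\item Let $h(x)=(1+|x|^2)^{1/2}$ on $\R^n$. Then $\Gamma(h)=1-h^{-2}$ determines $h$, and Main Theorem B (iii) applies.
\item Let $h$ satisfy Assumption II on $\R^n$, and suppose that some $h_j$ is not affine. Then $|\nabla h_j|$ is not constant. Indeed, otherwise the gradient lines would be straight, and the Hessian would solve $\dot H=-H^2$ along them for all real times, which forces $H=0$. By Main Theorem B (ii), the bounded statistic $|\nabla h_j(X_T)|^2$ has no finite-dimensional filter.
\end{itemize}
\end{example}

\section*{Appendices}
\appendix

\section{Proof of Proposition \ref{prop:robust}}\label{appA}

Given $X$, the process $Y$ is a Brownian motion shifted by a Cameron--Martin path. With respect to the product measure, the law of $(X,Y)$ therefore has the positive density
$$\Lambda=\exp\Big(\int_0^Th(X_s)\cdot dY_s-\frac12\int_0^T|h(X_s)|^2ds\Big).$$
By Bayes' formula, $\E[\Psi\,|\,\cY]=\E^X[\Psi\Lambda]/\E^X[\Lambda]$, where $\E^X$ integrates over $X$ only.

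For a continuous path $y$ with $y_0=0$, define by It\^o integration
$$\widetilde W_y=y_T\cdot h(X_T)-\int_0^Ty_s\cdot d\big(h(X_s)\big).$$
This equals $W_u$ when $y=\int_0^\cdot u$. The martingale part of $h(X)$ has bounded bracket, and $|Lh|\le C(1+|b|)$. So $y\mapsto\widetilde W_y$ is continuous into $L^2$, and $e^{\widetilde W_y}$ is bounded in $L^4$ on bounded sets. Consequently
$$n_\Psi(y)=\E\Big[\Psi\exp\Big(\widetilde W_y-\frac12\int_0^T|h(X_s)|^2ds\Big)\Big]$$
is continuous, and we set $\pi^\Psi=n_\Psi/n_1$.

Let $Y^k$ be the dyadic piecewise linear interpolations of $Y$. Then $\widetilde W_{Y^k}=\int_0^Th^k\cdot dY$, where $h^k$ is the dyadic time average of $h(X_\cdot)$. The functions $h^k$ converge to $h(X_\cdot)$ in $L^2(0,T)$ and have smaller norm. Hence, for fixed $X$, the variable $\exp(\widetilde W_{Y^k}-\frac12\int|h|^2)$ converges to $\Lambda$ in $L^1$ of the Wiener measure, with norm at most $1$. By dominated convergence, $n_\Psi(Y^k)\to\E^X[\Psi\Lambda]$ in $L^1$. Since $n_\Psi$ is continuous, $n_\Psi(Y)=\E^X[\Psi\Lambda]$ almost surely.\qed

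\section{Proof of Proposition \ref{prop:rank}}\label{appB}

\noindent{\bf (1) Continuous summaries.} Suppose that \eqref{det} holds with $P=W_u$ and $P_i=W_{u_i}$ in $\cU([0,t])$, and with $V_j\in\cU([t,T])$. By the inverse function theorem, the map
$$\R^k\ni\theta\mapsto\Big(F\big(P+\textstyle\sum_i\theta_iP_i+V_j\big)\Big)_{j\le k}$$
is injective near $0$. It factors through the continuous map $\theta\mapsto\mathcal Z(u+\sum_i\theta_iu_i)$, which is thus injective near $0$. By invariance of domain, $k\le\dim N$.

\smallskip
\noindent{\bf (2) Filters.} For $u\in L^2$, let $z^u$ solve $\dot z=A_0(t,z)+\sum_ju_jA_j(t,z)$ with $z(0)=z_0$. The set $\mathcal O$ of controls for which $z^u$ exists on $[0,T]$ is open, and $z^u$ depends continuously on $u\in\mathcal O$. We claim that $\mathcal O\ne\emptyset$ and that
\begin{equation}\label{ode}
F(W_u)=\gamma(z^u_T)\qquad\text{for all }u\in\mathcal O .
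\end{equation}

By Proposition \ref{prop:robust}, we may assume that $Y$ is a Brownian motion and that $\pi^\Phi(Y)=\gamma(Z_T)$ almost surely. Let $K\subset N$ be open and relatively compact, with $z_0\in K$. Cut off the vector fields outside a neighbourhood of $\overline K$, and mark the solutions of the modified system with a tilde. They agree with the original solutions as long as they stay in $K$.

By the support theorem \cite{SV}, the support of the law of $(Y,\widetilde Z)$ is the closure of the set of pairs $(\int_0^\cdot u,\widetilde z^{\,u})$, $u\in L^2$. The open set of pairs $(y,z)$ with $z([0,T])\subset K$ has positive probability when $K$ is large. Hence $\mathcal O\neq\emptyset$. Its open subset on which $\pi^\Phi(y)\ne\gamma(z_T)$ has probability zero, so it does not meet the support. Since $K$ is arbitrary, \eqref{ode} follows.

Now suppose that \eqref{det} holds, and fix $u^0\in\mathcal O$. The determinant is analytic along lines in the variables $(P,V_1,\dots,V_k)$. So it is nonzero at points where the control defining $P$ is arbitrarily close to $u^0|_{(0,t)}$, and those defining the $V_j$ are arbitrarily close to $u^0|_{(t,T)}$. All the controls that appear in step (1) then belong to $\mathcal O$. By \eqref{ode}, step (1) applies with $\mathcal Z(u)=z^u_t$.\qed

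\begin{thebibliography}{99}

\bibitem{AS} A.~A. Agrachev and A.~V. Sarychev. Navier--Stokes equations: controllability by means of low modes forcing. \emph{J. Math. Fluid Mech.}, 7:108--152, 2005.

\bibitem{Benes} V.~E. Bene\v s. Exact finite-dimensional filters for certain diffusions with nonlinear drift. \emph{Stochastics}, 5:65--92, 1981.

\bibitem{Brockett} R.~W. Brockett. Nonlinear systems and nonlinear estimation theory. In M.~Hazewinkel and J.~C. Willems, editors, \emph{Stochastic Systems: The Mathematics of Filtering and Identification and Applications}. Reidel, 1981.

\bibitem{CC} F.~Campillo and M.~Corso. A guided tour of the equations of nonlinear filtering for diffusion processes. arXiv:2606.09272, 2026.

\bibitem{CM} M.~Chaleyat-Maurel and D.~Michel. Des r\'esultats de non existence de filtre de dimension finie. \emph{Stochastics}, 13:83--102, 1984.

\bibitem{ClarkCrisan} J.~M.~C. Clark and D.~Crisan. On a robust version of the integral representation formula of nonlinear filtering. \emph{Probab. Theory Related Fields}, 133:43--56, 2005.

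\bibitem{DN} A.~Duca and V.~Nersesyan. Bilinear control and growth of Sobolev norms for the nonlinear Schr\"odinger equation. \emph{J. Eur. Math. Soc.}, 27, 2025.

\bibitem{DPU} A.~Duca, E.~Pozzoli and C.~Urbani. On the small-time bilinear control of a nonlinear heat equation: global approximate controllability and exact controllability to trajectories. arXiv:2407.10521, 2024.

\bibitem{HMS} M.~Hazewinkel, S.~I. Marcus and H.~J. Sussmann. Nonexistence of finite-dimensional filters for conditional statistics of the cubic sensor problem. \emph{Systems Control Lett.}, 3:331--340, 1983.

\bibitem{Jak} B.~Jakubczyk. Existence and uniqueness of realizations of nonlinear systems. \emph{SIAM J. Control Optim.}, 18:455--471, 1980.

\bibitem{KB} R.~E. Kalman and R.~S. Bucy. New results in linear filtering and prediction theory. \emph{J. Basic Engrg.}, 83:95--108, 1961.

\bibitem{KSY} J.~Kang, A.~Salmon and S.~S.-T. Yau. Nonexistence of finite-dimensional estimation algebras on closed smooth manifolds. arXiv:2410.08689, 2024.

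\bibitem{MW} S.~I. Marcus and A.~S. Willsky. Algebraic structure and finite dimensional nonlinear estimation. \emph{SIAM J. Math. Anal.}, 9:312--327, 1978.

\bibitem{Mitter} S.~K. Mitter. On the analogy between mathematical problems of non-linear filtering and quantum physics. \emph{Ricerche Automat.}, 10:163--216, 1979.

\bibitem{Ocone} D.~Ocone. Finite dimensional estimation algebras in nonlinear filtering. In M.~Hazewinkel and J.~C. Willems, editors, \emph{Stochastic Systems: The Mathematics of Filtering and Identification and Applications}. Reidel, 1981.

\bibitem{OP} D.~Ocone and \'E.~Pardoux. A Lie algebraic criterion for non-existence of finite dimensionally computable filters. In \emph{Stochastic Partial Differential Equations and Applications II}, Lecture Notes in Math. 1390. Springer, 1989.

\bibitem{SV} D.~W. Stroock and S.~R.~S. Varadhan. On the support of diffusion processes with applications to the strong maximum principle. In \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, vol.~III, pages 333--359, 1972.

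\bibitem{Yau} S.~S.-T. Yau. Complete classification of finite-dimensional estimation algebras of maximal rank. \emph{Internat. J. Control}, 76:657--677, 2003.

\end{thebibliography}

\end{document}
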